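\documentclass[aps,prd,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title{Outrunning the Tide: A Critical Energy for Crossing a Kerr Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent quasi-static analysis found that a body can reach the center of the Kerr ring intact only if the black hole exceeds a critical mass, about $10^3M_\odot$ for a human. We show that this restriction disappears for a fast body once its elastic response is included. For a block of Young modulus $Y$ and zero Poisson ratio, falling with specific energy $E$ along the axis of a hole of dimensionless spin $\alpha$, the stress down to the ring never exceeds $Y/[\alpha(E^2-1)]$, whatever the mass of the hole. We also bound the stress at all later times, and obtain a mean-square bound for elastic bodies of any shape. The critical mass is replaced by a critical energy, $E_{\rm crit}^2-1\simeq\lambda Y/(\alpha P)$, where $P$ is the breaking stress and the sharp constant $\lambda=0.6627\ldots$ is the Laplace limit. For a human-sized block with $Y=1$~GPa, a Lorentz factor of $20$ suffices to cross any Kerr black hole with $M\geq3M_\odot$ and $\alpha\geq0.68$. The results hold in the exact Kerr geometry, with tidal forces described by the geodesic deviation equation.
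\end{abstract}

\maketitle

\section{Introduction}

The tidal field of a Schwarzschild black hole grows without limit along every plunge \cite{MTW}. On the axis of a Kerr black hole it stays finite \cite{Marck,LCH}. Lhost, Ruta and Semay \cite{LRS} used this fact to derive a critical mass above which a falling body reaches the center of the ring unbroken, and they concluded that stellar-mass black holes are fatal. Their criterion compares the instantaneous tidal force with the strength of the body. It does not involve the energy of the plunge, because the axial tidal field is invariant under boosts along the axis. Under such a criterion a boost can help an electrically charged body \cite{Vieira}, but not a neutral one falling on the axis.

A stress, however, requires a deformation, and a deformation takes time. This idea is familiar from the weak singularity at the Cauchy horizon \cite{Ori}, where infalling objects have been modeled as oscillators \cite{BurkoOri,Mallary}. Elastic rods falling towards a Newtonian or Schwarzschild center have also been studied \cite{Kokarev,Machado}.

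The aim of this paper is to apply the idea to the passage through the Kerr ring and to make it exact. We first prove that no trajectory has a lower peak tidal field than the axial one, so that speed is the natural resource left. We then bound the stress in an elastic body by a quantity that depends on the energy and on the spin, but not on the black hole mass. Finally, we determine the smallest energy above which every mass is safe, with the sharp leading constant and explicit error terms. To our knowledge these bounds and this threshold are new. They remove the mass condition of Ref.~\cite{LRS} down to the scale where the body can no longer be treated as small. For ordinary materials, that scale lies about five orders of magnitude below the critical mass.

Section~\ref{sec:Kerr} describes the plunge. The tidal field and its action on free particles are studied in Sect.~\ref{sec:Tidal}. The stress bounds and the critical energy are derived in Sect.~\ref{sec:Max}. Section~\ref{sec:SciFi} lists what stands between these results and an actual journey, and Sect.~\ref{sec:Conclu} concludes.

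\section{Kerr spacetime and axial plunge}
\label{sec:Kerr}

\subsection{Kerr solution}

We set $G=c=1$ and consider a Kerr black hole of mass $M$ and spin $a=\alpha M$, with $0<\alpha\leq1$. The singular ring is at $r=0$, $\theta=\pi/2$. We define
\begin{equation}
z=\frac ra,\qquad f(z)=\frac{z}{1+z^2}.
\end{equation}
In ingoing Kerr coordinates, with advanced time $t_+$, the metric induced on the axis is
\begin{equation}
-\left(1-\frac{2f}{\alpha}\right)dt_+^2+2\,dt_+\,dr .
\end{equation}
It is regular for all real $r$, including both horizons and the center $r=0$ of the ring.

We shall often use
\begin{equation}
f'=\frac{1-z^2}{(1+z^2)^2},\qquad f''=\frac{2z(z^2-3)}{(1+z^2)^3}.
\end{equation}
On $z\geq0$, the function $f$ rises to $f(1)=1/2$ and then decreases to zero. Its derivative decreases to $f'(\sqrt3)=-1/8$ and then increases to zero.

\subsection{Geodesics on the axis}

A body arriving from infinity with Lorentz factor $E>1$ obeys $\dot r^2=E^2-1+2f/\alpha$, where the dot is the derivative with respect to proper time $\tau$. We choose $\tau=0$ at $r=0$ and introduce
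\begin{equation}\label{eq:mu}
p=\sqrt{E^2-1},\qquad \mu=\frac{1}{\alpha p^2},\qquad s=\frac{p\tau}{a}.
\end{equation}
The equation of motion becomes
\begin{equation}\label{eq:motion}
\frac{dz}{ds}=-v,\qquad v=\sqrt{1+2\mu f(z)},
\end{equation}
and hence $d^2z/ds^2=\mu f'$. The mass has dropped out. The body always reaches $r=0$, and it continues to $r\to-\infty$ if $\mu<1$.

\section{Tidal accelerations in Kerr spacetime}
\label{sec:Tidal}

Take a parallel-transported frame along the axial geodesic, with its first vector along the axis. A free particle at a small separation $\mathbf x$ has the acceleration $\ddot{\mathbf x}=\mathsf K\mathbf x$, where \cite{Marck,LCH}
\begin{equation}\label{eq:K}
\begin{aligned}
\mathsf K&=k\,\diag(2,-1,-1),\\
k&=\frac{Mr(r^2-3a^2)}{(r^2+a^2)^3}=\frac{M}{2a^3}f''(z).
\end{aligned}
\end{equation}
The largest value of $|k|$ is reached at $|z|=\sqrt2-1$ \cite{LRS}. It equals
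\begin{equation}\label{eq:kmax}
k_{\max}=\frac{M}{a^3}\cos^4\frac\pi8 .
\end{equation}

\subsection{Peak field along an arbitrary trajectory}

We first ask whether another path would do better. We use the standard description of a type D vacuum curvature \cite{Stephani}. At each regular point there is an orthonormal frame in which the electric and magnetic parts of the Riemann tensor satisfy, up to complex conjugation,
\begin{equation}
\mathcal E+i\mathcal B=\Psi\diag(-2,1,1),\quad
\Psi=\frac{M}{(r+ia\cos\theta)^3}.
\end{equation}
A boost of rapidity $\chi$ along a frame axis acts on this matrix as a rotation of angle $i\chi$ about the same axis.

Any four-velocity is obtained by a boost along axis 1 and a rotation about it, followed by a boost of some rapidity $\chi$ along axis 3. The first two operations leave the matrix unchanged. The last one gives
\begin{equation}
\mathcal E_{11}=(1-3\cosh^2\chi)\,\mathrm{Re}\,\Psi .
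\end{equation}
Every observer therefore measures a tidal eigenvalue of modulus at least $2|\mathrm{Re}\,\Psi|$. Related minimal properties of the observers with $\chi=0$ are well known \cite{BiniGeralico,Wylleman}.

Consider now a worldline that goes from the exterior to $r=0$ without meeting the ring. The function $r-(\sqrt2-1)a|\cos\theta|$ changes sign along it. At a zero of this function, $r+ia|\cos\theta|$ has argument $3\pi/8$ and modulus $a|\cos\theta|/\cos(\pi/8)$, so that
\begin{equation}
|\mathrm{Re}\,\Psi|=\frac{k_{\max}}{|\cos\theta|^3}\geq k_{\max}.
\end{equation}
Thus \emph{every timelike worldline that reaches the disc $r=0$ from outside, geodesic or not, meets a tidal eigenvalue at least as large in modulus as the axial peak $2k_{\max}$.} This proves a precise form of the optimality of the axis asserted in Ref.~\cite{LRS}. We stay on the axis from now on.

\subsection{Deformation of a dust cloud}
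\label{sec:dust}

In terms of $s$, the geodesic deviation equation in direction $i$ reads
\begin{equation}\label{eq:Jacobi}
\frac{d^2J}{ds^2}=g_iJ,\quad g_1=\mu f'',\quad g_2=g_3=-\frac\mu2f''.
\end{equation}
Its solutions were given in Ref.~\cite{LCH} for release from rest. We need their counterparts for $E>1$, together with bounds on their total variation. To a positive solution $J$ we associate the expansion rate $S_i=d\ln J/ds$, which obeys
\begin{equation}\label{eq:Riccati}
\frac{dS_i}{ds}+S_i^2=g_i .
\end{equation}
Whenever we consider $s>0$, we assume $\mu\leq1/2$.

\emph{Longitudinal direction.} Differentiating $d^2z/ds^2=\mu f'$ shows that $J=v$ is a solution. Hence
\begin{equation}\label{eq:S1}
S_1=-\mu f'(z)/v .
\end{equation}
For $s\leq0$, $v$ goes from $1$ up to $\sqrt{1+\mu}$ and back. For $s\geq0$, it goes from $1$ down to $\sqrt{1-\mu}$ and back. The total variations of $\ln v$ on the two half-lines are $\ln(1+\mu)$ and $-\ln(1-\mu)$.

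\emph{Transverse directions, $s\leq0$.} Let $A=\sqrt{1+z^2}$. Equation~\eqref{eq:motion} gives
\begin{equation}
\frac{d^2A}{ds^2}=\frac{v^2}{A^3}+\frac{\mu zf'}{A}=\frac1{A^3}+g_2A .
\end{equation}
It follows that $A\sin\psi$ solves Eq.~\eqref{eq:Jacobi} whenever $d\psi/ds=\pm A^{-2}$. Writing $z=\cot\vartheta$ with $0<\vartheta\leq\pi/2$, we take
\begin{equation}
J=\frac{\sin\psi}{\sin\vartheta},\qquad
\psi=\int_0^\vartheta\frac{d\vartheta'}{\sqrt{1+\mu\sin2\vartheta'}} .
\end{equation}
Since $\vartheta/\sqrt{1+\mu}\leq\psi\leq\vartheta$ and the sine is concave, we have $(1+\mu)^{-1/2}\leq J\leq1$.

As a function of $s$, $J$ is concave while $z>\sqrt3$, and it tends to $1$ as $s\to-\infty$. It is therefore decreasing in that range, and $S_2\to0$ as $s\to-\infty$. It is convex while $0<z<\sqrt3$. So $J$ first decreases and then possibly increases, and the total variation of $\ln J$ is at most $-2\ln\min J\leq\ln(1+\mu)$.

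A finer estimate will also be useful. The difference $\eta=\vartheta-\psi$ lies between $0$ and $\frac\mu2\sin^2\vartheta$, so that
\begin{equation}
J=\cos\eta-\cot\vartheta\sin\eta\geq1-\frac\mu4-\frac{\mu^2}8 .
\end{equation}
For $\mu\leq1/4$ this is at least $1-9\mu/32$. Using $(1-x)^{-2}\leq1+2x/(1-x)^2$, we get
\begin{equation}\label{eq:finer}
\exp\int_{-\infty}^0|S_2|\,ds\leq1+0.66\,\mu\qquad(\mu\leq\tfrac14).
\end{equation}

\emph{Transverse directions, $s\geq0$.} Here we switch to the solution that tends to $1$ in the future. With $z=-\cot\vartheta$, it is
\begin{equation}
\tilde J=\frac{\sin\tilde\psi}{\sin\vartheta},\qquad
\tilde\psi=\int_0^\vartheta\frac{d\vartheta'}{\sqrt{1-\mu\sin2\vartheta'}} .
\end{equation}
Let $\gamma=(1-\mu)^{-1/2}-1$, which satisfies $\gamma\leq\mu\leq1/2$. By convexity the integrand is at most $1+\gamma\sin2\vartheta'$, so $0\leq\tilde\psi-\vartheta\leq\gamma\sin^2\vartheta$. Hence $0<\tilde J\leq1+\gamma/2$, and $\tilde J\geq\cos\gamma$ at $s=0$.

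The function $\tilde J$ is concave while $z>-\sqrt3$ and convex afterwards. It possibly increases at first and then decreases to $1$. The exponential of the total variation of $\ln\tilde J$ is thus at most
\begin{equation}
\frac{(1+\gamma/2)^2}{\cos\gamma}\leq(1+\gamma)^2=\frac1{1-\mu},
\end{equation}
where we used $\cos\gamma\geq1-\gamma^2/2\geq(1+\gamma/2)/(1+\gamma)$.

\emph{Matching at the ring.} The switch makes $S_2$ jump at $s=0$ from $\tan\eta_-$ to $\tan\eta_+$, where $\eta_-=\frac\pi2-\psi(\frac\pi2)$ and $\eta_+=\tilde\psi(\frac\pi2)-\frac\pi2$. With $x=\mu\sin2\vartheta$,
\begin{equation}
\eta_+-\eta_-=\int_0^{\pi/2}\!\left[\frac1{\sqrt{1-x}}+\frac1{\sqrt{1+x}}-2\right]d\vartheta .
\end{equation}
By the binomial series, the integrand lies between $0$ and $3x^2/[4(1-\mu^2)]$. Moreover $0\leq\eta_\pm\leq\mu$, and the derivative of the tangent on $[0,\mu]$ is at most $1/(1-\mu^2)$.

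In summary, we have solutions $S_1$ and $S_2=S_3$ of Eq.~\eqref{eq:Riccati} on each half-line, which vanish as $s\to-\infty$ and satisfy
\begin{equation}\label{eq:TV}
\begin{aligned}
\int_{-\infty}^0|S_i|\,ds&\leq\ln(1+\mu),\\
\int_0^{\infty}|S_i|\,ds&\leq-\ln(1-\mu).
\end{aligned}
\end{equation}
The function $S_1$ is continuous at $s=0$. The jump of $S_2$ there is bounded in modulus by
\begin{equation}\label{eq:Gamma}
\Gamma=\frac{3\pi}{16}\frac{\mu^2}{(1-\mu^2)^2}.
\end{equation}

\section{Maximal tidal stress and critical energy}
\label{sec:Max}

We take the body of Ref.~\cite{LRS}, a homogeneous block of mass $m$ and density $\rho=m/(L\ell^2)$. Its sides are $L_1=L$ along the axis and $L_2=L_3=\ell$ across it. It breaks if a principal stress, measured per unit undeformed area, exceeds $P$ in modulus.

We let the block obey Hooke's law, with Young modulus $Y$ and zero Poisson ratio. General materials are treated in Sect.~\ref{sec:general}. The three directions then decouple. The plane of particles with undeformed coordinate $X_i$ is at $x_i(X_i,\tau)$, an odd function of $X_i$, and
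\begin{equation}\label{eq:block}
\rho\,\ddot x_i=\frac{\partial\sigma_i}{\partial X_i}+\rho\,\mathsf K_{ii}\,x_i,\quad
\sigma_i=Y\left(\frac{\partial x_i}{\partial X_i}-1\right),
\end{equation}
with no sum over $i$. The faces are free, so $\sigma_i=0$ at $X_i=\pm L_i/2$. The body arrives relaxed, which means that $\sigma_i$ and $\dot x_i$ tend uniformly to zero as $\tau\to-\infty$.

Equation~\eqref{eq:block} is Newton's law in the freely falling frame, as used for resonant gravitational-wave detectors \cite{MTW}. It assumes a small sound speed, $c_s=\sqrt{Y/\rho}\ll1$. It also assumes that the body is small compared with the scale on which the curvature varies in its own frame. For $\mu\lesssim1$, this means
\begin{equation}\label{eq:delta}
\delta=EL/a\ll1 .
\end{equation}
Our results for the block follow from Eq.~\eqref{eq:block} with no further approximation.

If one drops the inertial term and replaces $x_i$ by $X_i$ in the force, one finds $\sigma_1=\rho k(L^2/4-X_1^2)$. Requiring $\rho k_{\max}L^2/4<P$ gives the critical mass of Ref.~\cite{LRS},
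\begin{equation}\label{eq:Mcrit}
M>M_{\rm crit}=\frac{2+\sqrt2}{8\,\alpha^{3/2}}\,L\sqrt{\frac\rho P}.
\end{equation}
This approximation is appropriate when sound crosses the body many times during the tidal pulse. For a fast body the pulse lasts a proper time of order $a/p$, which can be much shorter than $L/c_s$.

\subsection{A bound independent of the mass}
\label{sec:bound}

Fix a direction and drop the index $i$. Let $\xi$ and $y$ denote $X$ and $x$ in units of $c_sa/p$. Then
\begin{equation}\label{eq:wave}
\partial_s^2y=\partial_\xi^2y+gy,\qquad|\xi|\leq\frac b2,\qquad b=\frac{pL_i}{c_sa}.
\end{equation}
The mass of the hole enters only through $b$.

We measure velocities relative to the dust flow of Sect.~\ref{sec:dust}, in the way peculiar velocities are defined in cosmology \cite{Layzer}. Define
\begin{equation}
\epsilon=\partial_\xi y-1=\frac\sigma Y,\qquad\Pi=\partial_sy-Sy .
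\end{equation}
By Eq.~\eqref{eq:Riccati}, the tidal field $g$ cancels from the equations of motion:
\begin{equation}
\partial_s\epsilon=\partial_\xi\Pi+S(1+\epsilon),\qquad
\partial_s\Pi=\partial_\xi\epsilon-S\Pi .
\end{equation}
The combinations $R_\pm=\epsilon\pm\Pi$ therefore satisfy
\begin{equation}\label{eq:Riemann}
(\partial_s\mp\partial_\xi)R_\pm=S\,(1+R_\mp),
\end{equation}
with $R_+=-R_-$ on the faces and $R_\pm\to0$ as $s\to-\infty$.

We integrate Eq.~\eqref{eq:Riemann} backwards along a sound ray, following it through its reflections. Since $S$ is integrable, the resulting Volterra system has a unique bounded solution, obtained by iteration. Let $N(s)$ be the supremum of $|R_+|$ and $|R_-|$ over the body, so that $|\epsilon|\leq N$. A reflection only changes a sign, and so for $s<0$
\begin{equation}
N(s)\leq\int_{-\infty}^s|S|\,(1+N)\,ds' .
\end{equation}
Gronwall's inequality gives
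\begin{equation}\label{eq:Gronwall}
1+N(s)\leq\exp\int_{-\infty}^s|S|\,ds' .
\end{equation}
With Eq.~\eqref{eq:TV} we obtain the first main result. \emph{At every point of the block, during the whole plunge down to $r=0$, and for every mass $M$,}
\begin{equation}\label{eq:main}
\boxed{\;|\sigma_i|\leq Y\mu=\frac{Y}{\alpha\,(E^2-1)}\;}
\end{equation}

A body might reach $r=0$ intact and be broken later by the vibrations it has acquired, so we continue to $s>0$. At $s=0$, $y$ and $\partial_sy$ are continuous. In the longitudinal direction $\Pi$ is continuous too. In a transverse direction it jumps by at most $\Gamma|y|$, and $|y|\leq(1+N)b/2$ because $y$ is odd. Thus $1+N$ is multiplied by at most $1+\Gamma b/2$. We then apply Gronwall's inequality again on $s>0$, with the second line of Eq.~\eqref{eq:TV}. We find that \emph{for $\mu\leq1/2$ and at all times},
\begin{equation}\label{eq:alltime}
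\begin{aligned}
\frac{|\sigma_i|}{Y}&\leq\frac{1+\mu}{1-\mu}\,(1+\nu)-1,\\
\nu&=\frac{3\pi\,\ell}{32\,(1-\mu^2)^2\,c_s\,\alpha^3p^3M}.
\end{aligned}
\end{equation}
For $\sigma_1$ one may set $\nu=0$. The only dependence on the mass is through $\nu$, which decreases as $E^{-3}$.

\subsection{The sharp constant}
\label{sec:sharp}

We now determine how much Eq.~\eqref{eq:main} can be improved. Let $\sigma_{\max}$ be the supremum of $|\sigma_i|$ over the three directions, the points of the block, the times $\tau\leq0$ and all masses $M>0$, at fixed $\mu$.

\emph{Leading term.} Consider the longitudinal direction. Let $w(\xi,u)$ be the strain at time $u$ of a free block that starts with $\epsilon=1$ and $\Pi=0$. Put $d=b/2-|\xi|$. By d'Alembert's formula, $w$ has period $2b$ in $u$. Modulo this period, it equals $1$ for $|u|<d$, it equals $-1$ for $|u-b|<d$, and it vanishes otherwise. Duhamel's formula for Eq.~\eqref{eq:Riemann} gives
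\begin{equation}\label{eq:Duhamel}
\left|\epsilon-\int_0^\infty w(\xi,u)\,S_1(s-u)\,du\right|\leq\int_{-\infty}^0|S_1|N\,ds' .
\end{equation}
By Eq.~\eqref{eq:Gronwall}, the right side is at most $\mu-\ln(1+\mu)\leq\mu^2/2$.

Let $\zeta=-s=\int_0^zdz'/v$. Since $0\leq1-1/v\leq\mu f\leq\mu/2$, we have $d\zeta\leq dz$ and $0\leq z-\zeta\leq\mu z/2$. We use Eq.~\eqref{eq:S1}, write $f'(z)-f'(\zeta)$ as an integral of $f''$, and exchange the order of integration. This gives
\begin{align}
&\int_0^\infty|S_1+\mu f'(\zeta)|\,d\zeta\nonumber\\
&\quad\leq\mu^2\int_0^\infty f|f'|\,dz+\mu\int_0^\infty\big(z-\zeta(z)\big)|f''|\,dz\nonumber\\
&\quad\leq\left(\frac14+\frac{3\sqrt3}8\right)\mu^2,
\end{align}
because $\int_0^\infty z|f''|\,dz=3\sqrt3/4$. Adding the two errors,
\begin{equation}\label{eq:Phi}
\begin{gathered}
|\epsilon-\mu\Phi(\zeta)|\leq\tfrac32\mu^2,\\
\Phi(\zeta)=-\int_0^\infty w(\xi,u)\,f'(\zeta+u)\,du .
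\end{gathered}
\end{equation}
This estimate is uniform in $b$, $\xi$ and $\zeta\geq0$. It remains to maximize $|\Phi|$ over these three variables.

\emph{At the ring.} With $\kappa=\pi/b$ and $\omega_n=(2n+1)\kappa$,
\begin{equation}
w=\frac4\pi\sum_{n\geq0}\frac{(-1)^n}{2n+1}\cos(\omega_n\xi)\cos(\omega_nu).
\end{equation}
The partial sums are uniformly bounded and $f'$ is integrable, so we may integrate term by term. From $\int_0^\infty f'(u)\cos(\omega u)\,du=\frac\pi2\omega e^{-\omega}$ we find
\begin{align}
\Phi(0)&=-\kappa\,\mathrm{Re}\,\sech(\kappa+i\kappa\xi)\nonumber\\
&=-\frac{\kappa\cosh\kappa\,\cos\kappa\xi}{\sinh^2\kappa+\cos^2\kappa\xi}.
\end{align}
If $\sinh\kappa\leq1$, then $|\Phi(0)|\leq\frac\kappa2\coth\kappa<0.63$. If $\sinh\kappa\geq1$, the largest value of $|\Phi(0)|$ is at $\xi=0$ and equals $\kappa\sech\kappa$. The maximum of $|\Phi(0)|$ is therefore
\begin{equation}\label{eq:lambda}
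\lambda=\max_{\kappa>0}\frac{\kappa}{\cosh\kappa}=0.66274\ldots,
\end{equation}
reached at the root $\kappa_*=1.19968\ldots$ of $\kappa\tanh\kappa=1$. This number is the Laplace limit of Kepler's equation.

\emph{Before the ring.} We show that $|\Phi(\zeta)|\leq\lambda$ for $\zeta>0$ as well. The function $h(z)=\int_z^\infty|f''|$ is decreasing, and it equals $f'(z)+1/4$ on $[0,\sqrt3]$. There are three cases.

(i) If $\zeta\geq2/5$, then $|\Phi|\leq\int_{2/5}^\infty|f'|=19/29<\lambda$.

(ii) If $d\leq2/3$, we integrate by parts in Eq.~\eqref{eq:Phi}. Since $|\int_0^uw\,du'|\leq\min(u,d)$,
\begin{equation}
|\Phi|\leq\int_0^dh(\zeta+u)\,du\leq\int_0^{2/3}h(u)\,du=\frac{49}{78}<\lambda .
\end{equation}

(iii) If $d>2/3$ and $\zeta\leq2/5$, then $w=1$ for $0\leq u\leq2/3$, and
\begin{align}
\frac{d\Phi}{d\zeta}&\geq f'(\zeta)-f'(\zeta+\tfrac23)-h(\zeta+\tfrac23)\nonumber\\
&=f'(\zeta)-2f'(\zeta+\tfrac23)-\tfrac14 .
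\end{align}
Recall that $f'$ decreases on $[0,\sqrt3]$. The right side is positive on $[0,\frac15]$ because $f'(\frac15)>0.88$ and $f'(\frac23)<0.27$. It is positive on $[\frac15,\frac25]$ because $f'(\frac25)>0.62$ and $f'(\frac{13}{15})<0.09$. So $\Phi$ is monotonic on $[0,\frac25]$, and $|\Phi|$ is bounded by its values at the two ends. Both are at most $\lambda$.

\emph{Transverse directions.} For $\mu\leq1/4$, Eqs.~\eqref{eq:finer} and \eqref{eq:Gronwall} give $|\epsilon|\leq0.66\,\mu<\lambda\mu$. For $\mu>1/4$, Eq.~\eqref{eq:main} gives $|\epsilon|\leq\mu<\lambda\mu+\frac32\mu^2$.

Collecting these facts, we have proved that for every $\mu>0$
\begin{equation}\label{eq:sharp}
\left|\frac{\sigma_{\max}}Y-\lambda\mu\right|\leq\frac32\mu^2 .
\end{equation}
At leading order, the worst case occurs at the center of the block when it crosses $r=0$, for a hole of mass $\kappa_*pL/(\pi\alpha c_s)$. For this mass and $E\gg1$ one has $\delta\simeq\pi c_s/\kappa_*$, well inside the range \eqref{eq:delta}.

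\subsection{Critical energy}

The lower bound in Eq.~\eqref{eq:sharp} is useless for large $\mu$, so we add a second one. In the longitudinal direction, the differences $e_\pm=R_\pm-(v-1)$ satisfy $(\partial_s\mp\partial_\xi)e_\pm=S_1e_\mp$. Let $s_1$ be the time at which $z=1$. The backward sound cone of the point $(\xi,s)=(0,s_1)$ reaches the faces only at time $s_1-b/2$. Gronwall's inequality in this cone bounds $|e_\pm(0,s_1)|$ by $1+\mu$ times the supremum of $|e_\pm|$ at that earlier time. This supremum tends to zero as $b\to\infty$, by Eq.~\eqref{eq:Gronwall} and because $v\to1$. Hence
\begin{equation}\label{eq:lower}
\sigma_{\max}/Y\geq\sqrt{1+\mu}-1 .
\end{equation}

Let $\epsilon_*=P/Y$ be the breaking strain, and assume $\epsilon_*\leq1/20$. Define $E_\pm$ by
\begin{equation}\label{eq:Epm}
E_\pm^2-1=\frac{\lambda+\sqrt{\lambda^2\pm6\epsilon_*}}{2\alpha\epsilon_*}.
\end{equation}
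The corresponding values of $\mu$ are the smallest positive roots of $\lambda\mu\pm\frac32\mu^2=\epsilon_*$. Both are below $1/5$.

If $E>E_+$, Eq.~\eqref{eq:sharp} gives $\sigma_{\max}<P$. If $1<E<E_-$, then $\sigma_{\max}>P$. This follows from Eq.~\eqref{eq:sharp} when $\mu\leq1/5$, where $\lambda\mu-\frac32\mu^2$ is increasing, and from Eq.~\eqref{eq:lower} when $\mu>1/5$.

This is the second main result. \emph{For $E>E_+$, the block reaches the center of the ring intact for every black hole mass. For $1<E<E_-$, some mass breaks it.} The critical energy above which all masses are safe lies between $E_-$ and $E_+$, and so
\begin{equation}\label{eq:Ecrit}
\boxed{\;E_{\rm crit}^2-1=\frac{\lambda\,Y}{\alpha P}\left[1+O\!\left(\frac PY\right)\right]\;}
\end{equation}
It depends only on the spin and on the breaking strain, and not on the size or the density of the body. It diverges in the Schwarzschild limit $\alpha\to0$.

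The mass now enters only through the validity condition \eqref{eq:delta}. At $E\simeq E_{\rm crit}$, this condition reads
\begin{equation}
M\gg E_{\rm crit}L/\alpha\simeq1.9\,c_s\,M_{\rm crit},
\end{equation}
and $c_s$ is of order $10^{-5}$ for ordinary matter.

\subsection{Bodies of arbitrary shape and material}
\label{sec:general}

The mechanism does not depend on the shape or on the linear elastic law. Consider a hyperelastic body of undeformed volume $V$ and arbitrary orientation. It has density $\rho(\mathbf X)$ and stored energy $W(\mathbf X,\mathsf F)\geq0$, where $\mathsf F=\partial\mathbf x/\partial\mathbf X$. With $\mathsf T=\partial W/\partial\mathsf F$, the equation of motion is
\begin{equation}
\rho\,\ddot{\mathbf x}=\Div\mathsf T+\rho\,\mathsf K\mathbf x,
\end{equation}
and the traction vanishes on the surface.

We consider a smooth motion that stays bounded as $\tau\to-\infty$, with kinetic and stored energies tending to zero in that limit. We assume that along the motion the Kirchhoff stress $\mathsf T\mathsf F^{\rm T}$ obeys
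\begin{equation}\label{eq:hyp}
|\mathsf T\mathsf F^{\rm T}|^2\leq2Y_*W
\end{equation}
for some constant $Y_*$, where $|\cdot|$ is the Frobenius norm. For a material with a positive definite elasticity tensor, this holds at small strains with any $Y_*$ above the largest eigenvalue of that tensor.

Let $\mathsf S=(p/a)\diag(S_1,S_2,S_3)$ and $\boldsymbol\Pi=\dot{\mathbf x}-\mathsf S\mathbf x$. Since $\dot{\mathsf S}+\mathsf S^2=\mathsf K$, we have
\begin{equation}
\rho\,\dot{\boldsymbol\Pi}=\Div\mathsf T-\rho\,\mathsf S\boldsymbol\Pi,\qquad
\dot{\mathsf F}=\nabla\boldsymbol\Pi+\mathsf S\mathsf F .
\end{equation}
Define $H=\int(\frac12\rho|\boldsymbol\Pi|^2+W)\,d^3X$. In $\dot H$, the terms $\boldsymbol\Pi\cdot\Div\mathsf T$ and $\mathsf T:\nabla\boldsymbol\Pi$ combine into a vanishing surface integral. Using Eq.~\eqref{eq:hyp} and the Cauchy--Schwarz inequality on the rest,
\begin{align}
\dot H&=\int\left[\mathsf S:(\mathsf T\mathsf F^{\rm T})-\rho\,\boldsymbol\Pi\cdot\mathsf S\boldsymbol\Pi\right]d^3X\nonumber\\
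&\leq|\mathsf S|\left(\sqrt{2Y_*VH}+2H\right).
\end{align}
Thus $n=\sqrt{2H/(Y_*V)}$ satisfies $\dot n\leq|\mathsf S|(1+n)$ wherever it is positive, and $n\to0$ as $\tau\to-\infty$.

Let $\sigma_{\rm rms}$ be the root mean square of $|\mathsf T\mathsf F^{\rm T}|$ over the body. By Eq.~\eqref{eq:hyp}, $\sigma_{\rm rms}\leq Y_*n$. Since $|\mathsf S|\leq(p/a)(|S_1|+\sqrt2|S_2|)$, Eq.~\eqref{eq:TV} yields, for $\tau\leq0$ and every $M$,
\begin{equation}\label{eq:rms}
\sigma_{\rm rms}\leq Y_*\left[(1+\mu)^{1+\sqrt2}-1\right].
\end{equation}
At $\tau=0$ the jump of $\mathsf S$ raises $n$ by at most $\nu_*=(p\Gamma/a)\sqrt{I/(Y_*V)}$, where $I$ is the moment of inertia about the axis at that instant. For $\mu\leq1/2$ and all later times we get
\begin{equation}
1+\frac{\sigma_{\rm rms}}{Y_*}\leq\frac{(1+\mu)^{1+\sqrt2}+\nu_*}{(1-\mu)^{1+\sqrt2}} .
\end{equation}
Unlike Eqs.~\eqref{eq:main} and \eqref{eq:alltime}, these estimates presuppose a smooth motion obeying Eq.~\eqref{eq:hyp}, and they do not exclude local concentrations of stress.

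\subsection{Explicit computation for the GW250114 remnant}

We return to the block and use the values of Ref.~\cite{LRS}: $m=75$~kg, $L=1.70$~m, $\ell=0.40$~m and $P=100$~atm. As an illustration we take $Y=1$~GPa. The sound speed is then $1.9$~km/s and the breaking strain is close to $1\%$.

The remnant of GW250114 has $M\simeq62.7M_\odot$ and $\alpha\simeq0.68$ \cite{GW}, so that $a\simeq63$~km. It is the example of a fatal black hole given in Ref.~\cite{LRS}. For this spin, Eq.~\eqref{eq:Mcrit} gives $M_{\rm crit}\simeq1370M_\odot$, and the quasi-static stress would reach $4.8\times10^4$~atm. Equation~\eqref{eq:Epm} gives
\begin{equation}
9.6<E_{\rm crit}<10.1 .
\end{equation}

To cover the motion beyond the ring as well, take $E=20$. The tidal pulse then lasts about $10^{-5}$~s, while sound needs $9\times10^{-4}$~s to run the length of the body. We have
\begin{equation}
\mu\simeq3.69\times10^{-3},\qquad\nu\simeq5.0\times10^{-3}\,\frac{M_\odot}{M}.
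\end{equation}
By Eq.~\eqref{eq:main}, the stress stays below $37$~atm down to the ring. By Eq.~\eqref{eq:alltime}, it stays below $74$~atm at all times. The small-body condition is well satisfied, since $\delta\simeq5\times10^{-4}$.

The right side of Eq.~\eqref{eq:alltime} decreases with both $M$ and $\alpha$. At the same energy, it gives
\begin{equation}
|\sigma_i|<90\ \text{atm}\quad\text{for all }M\geq3M_\odot,\ \alpha\geq0.68,
\end{equation}
and $\delta<0.012$ throughout this range.

\section{Sci-fi scenario}
\label{sec:SciFi}

A traveler would not need to journey to a galactic center. It would be enough to find a spinning stellar remnant, to accelerate gently while still far from it, and to coast down its axis. The aim would have to be precise, because motion across the axis amplifies the tidal field, as seen in Sect.~\ref{sec:Tidal}. Gas and radiation met at a Lorentz factor of $20$ would call for heavy shielding. A single breaking stress is also a crude criterion for a living organism.

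The most serious reservation concerns the geometry. Like Ref.~\cite{LRS}, we have used the exact Kerr interior. In a black hole formed by collapse, perturbations are expected to make the inner horizon singular \cite{PoissonIsrael,Ori,MarolfOri,Hamilton}, and the region that contains the ring may not exist. Our results say nothing about that obstacle.

\section{Conclusion}
\label{sec:Conclu}

The peak tidal field on the way to the Kerr ring cannot be lowered by any choice of trajectory, but its duration can be made short. For an elastic block, this gives the stress bound \eqref{eq:main}, which contains no black hole mass, and its extension \eqref{eq:alltime} to the entire passage. The critical mass of Ref.~\cite{LRS} is the quasi-static approximation of the same problem. The threshold that makes all masses safe down to the ring is the critical energy \eqref{eq:Ecrit}, whose leading constant is sharp. As far as the Kerr tidal field is concerned, stellar-mass black holes can be crossed.

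We have not derived Eq.~\eqref{eq:block} from fully relativistic elasticity with a rigorous error bound. Such a treatment would be needed when $EL$ approaches $a$. Pointwise stress bounds for general shapes and materials also remain open.

\end{document}
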